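\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{p_{\mathrm{e}}}
\newcommand{\sbar}{\bar{\sigma}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The pretty good criterion via a top eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pretty good criterion of Alrabiah and Guruswami bounds the rate of a binary
code of relative distance $\delta$, up to $O(n^{-1/2})$, by the Holevo
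information of any classical--quantum channel whose pretty good measurement has
bit error rate below $\delta$. We give a short elementary proof with the same
error term. It uses no data processing inequality, no channel coding converse,
and no representation theory.

\smallskip
The main step is a finite-length eigenvalue bound. We maximize a quadratic form,
restrict the maximizer to a random translate of the code, take a polar
decomposition, and expand a square. The criterion then follows from one test
matrix and Chebyshev's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

The classical upper bounds on error-correcting codes come from two kinds of
argument. One is averaging: translate the code at random and compute the mean
distance between the codewords that land near the origin. This gives the
Elias--Bassalygo bound~\cite{Bas65}. The other is spectral: compare the minimum
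distance with the top eigenvalue of a small part of the cube. This gives the
first bound of McEliece, Rodemich, Rumsey, and Welch
(MRRW)~\cite{MRRW77,FT05,NS09}.

Write $A_2(n,d)$ for the maximum size of a subset of $\bits^n$ with pairwise
Hamming distances at least $d$. Both arguments estimate
\[
R_2(\delta) \coloneqq \limsup_{n\to\infty}\frac1n\log A_2(n,\lceil\delta n\rceil),
\]
where logarithms are to base $2$. The two MRRW bounds on this function stood
from 1977 until 2026, when OpenAI~\cite{Ope26} and Alrabiah and
Guruswami~\cite{AG26} improved them. The latter authors derive their improvements
from one theorem, the \emph{pretty good criterion}, which turns a pair of density
matrices into a bound on $R_2(\delta)$. Salmon~\cite{Sal26b} has since shown
that, optimized over all pairs, the criterion gives exactly the exponent of
Delsarte's linear program.

We know of two proofs of the criterion. The original one goes through quantum
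information theory, and the other~\cite{Sal26a} goes through representation
theory. This paper shows that the two classical arguments above suffice, once
they are carried out together on matrices.

\subsection{Main results}

A binary-input classical--quantum (cq) channel is a pair of density matrices
$\sigma_0,\sigma_1$, that is, positive semidefinite matrices of the same finite
size and of trace $1$. Put $\sbar\coloneqq(\sigma_0+\sigma_1)/2$ and
$S(\varrho)\coloneqq-\Tr(\varrho\log\varrho)$. The \emph{Holevo information} of
the channel and the \emph{bit error rate} of its pretty good measurement (PGM)
are
\begin{equation}\label{eq:parameters}
\chi\coloneqq S(\sbar)-\frac{S(\sigma_0)+S(\sigma_1)}{2},
\qquad
\pe\coloneqq\frac12\Tr\bigl(\sigma_0\,\sbar^{-1/2}\sigma_1\,\sbar^{-1/2}\bigr).
\end{equation}
Inverses are taken on the support. These two formulas are all that we use about
channels.

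\begin{theorem}[{The pretty good criterion --- \cite[Theorem~1]{AG26}}]
\label{thm:main}
Let $0<\delta<\frac12$, and let $\sigma_0,\sigma_1$ be density matrices with
$\pe<\delta$. There is a constant $K=K(\delta,\sigma_0,\sigma_1)$ such that, for
every $n$, every code $\cC\subseteq\bits^n$ of minimum distance at least
$\delta n$ satisfies
\[
\frac1n\log\abs{\cC}\leq\chi+\frac{K}{\sqrt n}.
\]
Consequently, $R_2(\delta)\leq\chi$.
\end{theorem}

The statement in~\cite{AG26} also assumes that a unitary exchanges $\sigma_0$ and
$\sigma_1$, an assumption which its authors note can be removed by doubling the
dimension. It plays no role here.

Our contribution is the proof. It rests on a finite-length bound
(Theorem~\ref{thm:eigenvalue}) that mentions neither entropy nor channels. Attach
a matrix $W_x$ to each word $x\in\bits^n$, with $\sum_xW_x^\dagger W_x\preceq I$,
and let $\mu$ be the top eigenvalue of the quadratic form
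\[
B\longmapsto\sum_{x,y}\Bigl(1-\frac{d(x,y)}{n}\Bigr)\norm{W_xBW_y^\dagger}_2^2 .
\]
We show that if $\mu>1-\delta$, then
\[
\abs{\cC}\leq\frac{\delta}{\mu-(1-\delta)}\cdot2^n\max_x\norm{W_x}_\infty^2 .
\]
A cq channel supplies matrices with $\mu$ at least about $1-\pe$ and with
$2^n\norm{W_x}_\infty^2\leq2^{n\chi+O(\sqrt n)}$, and Theorem~\ref{thm:main}
follows. The only results used without proof are the spectral theorem, the polar
decomposition, basic norm inequalities, and Chebyshev's inequality.

\subsection{Why a top eigenvector?}

One may read $W$ as a measurement and $B$ as the square root of a state. The form
above is then the expected fraction of coordinates on which a sent word $x$ and a
decoded word $y$ agree. Restricting the sent word to a code replaces $B$ by a new
matrix $T$, which depends on the code in a complicated way. The argument needs to
know that, after normalization, $T$ scores no higher than $B$.

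For the matrix $B$ that comes from the channel, this holds on average over
translates of the code, but it takes a concavity theorem of Wigner--Yanase
type~\cite{WY63}. Data processing does the corresponding work in~\cite{AG26}. We
instead let $B$ be a \emph{maximizer} of the form, so that the comparison holds
by definition. We no longer have a formula for $B$, but none is needed: the rest
of the argument uses only $\norm{B}_2=1$. The channel enters at the very end, as
a test matrix showing that the maximum is large.

\subsection{Related works}

\paragraph{The decoding proof.}
Alrabiah and Guruswami~\cite{AG26} show that the PGM of the code recovers the
sent codeword with constant probability. For this they use its behavior under
coarse-graining, a data processing inequality proved through the Petz recovery
map, and the extremality of the uniform prior. They then apply the strong
converse for cq channels~\cite{Win99,ON99}, which they reprove with a symmetrized
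decoder and the gentle measurement lemma. Akhiiarov, Boyvalenkov, Cherkashin, and
Raigorodskii~\cite{ABCR26} take this approach to constant-composition codes.

We keep three ideas from~\cite{AG26}. Our polar factor is a PGM, although for a
different ensemble. Minimum distance is used in the same way, to separate equal
from unequal pairs of codewords. Finally, the two spectral cutoffs in
Lemma~\ref{lem:typical} are the standard ones, and appear in their proof of the
strong converse.

\paragraph{The linear-programming proof.}
Salmon~\cite[Theorem~2.20]{Sal26a} converts a channel into feasible solutions of
Delsarte's program, extending the moving-subspace method of~\cite{Ope26,GJL26};
see Barg~\cite{Bar26} for an account of that method. His finite-length bound has
the same shape as ours. He also tests a top eigenvalue on the truncated square
root of a tensor power, as we do. His bound, however, requires an operator
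inequality, which he arranges by truncating to isotypic components. This brings
in Hecke algebras, Schur--Weyl duality, and the Keyl--Werner theorem. Our bound
requires only a Rayleigh quotient, so plain eigenvalue cutoffs suffice. His
argument bounds the linear program itself, which ours does not.

\paragraph{Eigenvalues, translates, and reflection positivity.}
Bounding codes through a top eigenvector follows Friedman and
Tillich~\cite{FT05}, Barg and Nogin~\cite{BN06}, and Navon and
Samorodnitsky~\cite{NS09}. The random translate is the device of Elias and
Bassalygo~\cite{Bas65}. Lemma~\ref{lem:trace} is a form of the trace inequality
of Kennedy, Lieb, and Shastry~\cite{KLS88}; see also~\cite[Section~3]{LS99}. In
the study of quantum spin systems, it is used to compare a ground state, written
as a matrix, with its left and right moduli. What appears to be new here is to
apply it to a maximizer restricted to a translate of a code.

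\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and states two standard lemmas, whose
short proofs are in Appendix~\ref{app:proofs}. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. The remaining sections are not needed for the proof:
Section~\ref{sec:known} recovers two classical finite-length bounds, and
Section~\ref{sec:qary} treats larger alphabets.

\section{Preliminaries}\label{sec:prelim}

We write $d(x,y)$ for Hamming distance, $\norm{\cdot}_2$ for the Frobenius norm,
and $\norm{\cdot}_\infty$ for the operator norm. Multiplying a matrix by $A$, on
either side, increases its Frobenius norm by a factor of at most
$\norm{A}_\infty$. We call $A$ a \emph{contraction} if $\norm{A}_\infty\leq1$.
The \emph{polar decomposition} of a rectangular matrix $Y$ is $Y=UT$, where
$T=(Y^\dagger Y)^{1/2}$ and $U=YT^{-1}$, with the inverse taken on the support of
$T$. Here $U$ is a contraction and $\norm{T}_2=\norm{Y}_2$.

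\subsection{Stacks and the agreement form}

\begin{definition}[Stack]
A \textbf{stack} is a $2^nk\times m$ matrix $W$, divided into $k\times m$ blocks
$W_x$ indexed by $x\in\bits^n$.
\end{definition}

If $U$ and $W$ are stacks of the same shape and $B$ is $m\times m$, then
$UBW^\dagger$ is a block matrix whose $(x,y)$ block is $U_xBW_y^\dagger$.

\begin{definition}[Agreement form]
The \textbf{agreement} of a block matrix $M=(M_{xy})_{x,y\in\bits^n}$ is
\[
F(M)\coloneqq\sum_{x,y}a(x,y)\norm{M_{xy}}_2^2,
\qquad\text{where}\quad a(x,y)\coloneqq1-\frac{d(x,y)}{n}.
\]
\end{definition}

As $0\leq a\leq1$, the function $\sqrt F$ is a seminorm bounded by
$\norm{\cdot}_2$. Factoring a difference of squares therefore gives
\begin{equation}\label{eq:lipschitz}
\abs{F(M)-F(M')}\leq2\norm{M-M'}_2
\qquad\text{whenever }\norm{M}_2,\norm{M'}_2\leq1.
\end{equation}
The first lemma is the inequality $2\langle u,w\rangle\leq\norm{u}^2+\norm{w}^2$
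for suitable vectors. It is proved in Appendix~\ref{app:trace}.

\begin{lemma}[{Trace inequality --- cf.~\cite{KLS88}}]\label{lem:trace}
For stacks $U,W$ of the same shape and positive semidefinite $T$,
\[
2F(UTW^\dagger)\leq F(WTW^\dagger)+F(UTU^\dagger).
\]
\end{lemma}

\subsection{Typical projections}

Both $\sigma_0$ and $\sigma_1$ are supported on the support of $\sbar$, and
restricting to that subspace changes neither quantity in~\eqref{eq:parameters}.
We may therefore assume that $\sbar$ is invertible. Put
\[
\sigma_x\coloneqq\sigma_{x_1}\otimes\cdots\otimes\sigma_{x_n},
\qquad
\tau\coloneqq\sbar^{\otimes n}=2^{-n}\sum_{x\in\bits^n}\sigma_x .
\]
The second lemma is Chebyshev's inequality for the eigenvalues of these tensor
products. It is proved in Appendix~\ref{app:typical}.

\begin{lemma}[Typical projections]\label{lem:typical}
There is a constant $L=L(\sigma_0,\sigma_1)$ such that, for all $n$ and all
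$\gamma>0$, there are orthogonal projections $P$ and $(Q_x)_{x\in\bits^n}$ with
\begin{gather}
\norm{(I-P)\tau^{1/2}}_2^2\leq\gamma^2,
\qquad
2^{-n}\sum_x\norm{(I-Q_x)\sigma_x^{1/2}}_2^2\leq\gamma^2,
\label{eq:tails}\\
\norm{Q_x\sigma_x^{1/2}\tau^{-1/2}P}_\infty^2\leq2^{n\chi+2L\sqrt n/\gamma}
\quad\text{for every }x.
\label{eq:flat}
\end{gather}
\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

The proof has two stages. The first bounds the size of a code in terms of an
arbitrary stack and does not involve the channel. The second builds a stack from
the channel and does not involve the code.

\begin{theorem}[Eigenvalue bound]\label{thm:eigenvalue}
Let the stack $W$ be a contraction with $\norm{W_x}_\infty^2\leq\eps$ for all
$x$, and put
\[
\mu\coloneqq\max_{\norm{B}_2=1}F(WBW^\dagger).
\]
If $0<\delta\leq1$ and $\cC\subseteq\bits^n$ has minimum distance at least
$\delta n$, then
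\[
\bigl(\mu-(1-\delta)\bigr)\abs{\cC}\leq\delta\,2^n\eps .
\]
\end{theorem}

\begin{proof}
Fix a maximizer $B$, and let $\cD=\cC+t$ be any translate of the code. Let $Y$ be
the stack with $Y_x=W_xB$ for $x\in\cD$ and $Y_x=0$ otherwise, and take its polar
decomposition $Y=UT$. Then $U$ is a contraction, and
\[
U_xT=W_xB\ \ (x\in\cD),
\qquad
U_x=0\ \ (x\notin\cD),
\qquad
\norm{T}_2^2=\sum_{x\in\cD}\norm{W_xB}_2^2 .
\]
We bound the two terms on the right of Lemma~\ref{lem:trace}. By the definition
of $\mu$,
\[
F(WTW^\dagger)\leq\mu\norm{T}_2^2 .
\]
The blocks of $UTU^\dagger$ vanish outside $\cD\times\cD$, and
$a(x,y)\leq1-\delta$ for distinct $x,y\in\cD$. Hence
\[
F(UTU^\dagger)
\leq(1-\delta)\norm{UTU^\dagger}_2^2+\delta\sum_{x\in\cD}\norm{U_xTU_x^\dagger}_2^2
\leq(1-\delta)\norm{T}_2^2+\delta\eps,
\]
where the last step uses
\[
\sum_{x\in\cD}\norm{U_xTU_x^\dagger}_2^2
=\sum_{x\in\cD}\norm{W_xBU_x^\dagger}_2^2
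\leq\eps\sum_{x}\norm{BU_x^\dagger}_2^2
=\eps\norm{BU^\dagger}_2^2\leq\eps .
\]
Writing out $F(UTW^\dagger)$ and $\norm{T}_2^2$, Lemma~\ref{lem:trace} now gives
\[
2\sum_{x\in\cD}\sum_ya(x,y)\norm{W_xBW_y^\dagger}_2^2
\leq(\mu+1-\delta)\sum_{x\in\cD}\norm{W_xB}_2^2+\delta\eps .
\]
Average this over uniform $t\in\bits^n$. Each word lies in $\cD$ with probability
$\beta\coloneqq\abs{\cC}/2^n$. The left side thus averages to
$2\beta F(WBW^\dagger)=2\beta\mu$, and the sum on the right averages to
$\beta\norm{WB}_2^2\leq\beta$. Since $\mu+1-\delta\geq0$, we obtain
\[
2\beta\mu\leq(\mu+1-\delta)\beta+\delta\eps,
\]
which rearranges to the claim.
\end{proof}

It remains to choose the stack. We take the PGM of the whole cube and truncate it
with the typical projections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define a stack $V$ and a test matrix $B$ by
\[
V_x\coloneqq2^{-n/2}\sigma_x^{1/2}\tau^{-1/2},
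\qquad
B\coloneqq\tau^{1/2}.
\]
Then $V^\dagger V=I$ and $\norm{B}_2=1$. The block
$V_xBV_y^\dagger=2^{-n}\sigma_x^{1/2}\tau^{-1/2}\sigma_y^{1/2}$ is a tensor
product, so
\[
\norm{V_xBV_y^\dagger}_2^2=\prod_{i=1}^n\pi(x_i,y_i),
\qquad\text{where}\quad
\pi(s,s')\coloneqq\frac14\Tr\bigl(\sigma_s\sbar^{-1/2}\sigma_{s'}\sbar^{-1/2}\bigr).
\]
The four numbers $\pi(s,s')$ are nonnegative and sum to $\Tr\sbar=1$, and
$\pi(0,1)+\pi(1,0)=\pe$. Under this product distribution, each coordinate agrees
with probability $1-\pe$. Therefore
\begin{equation}\label{eq:untruncated}
F(VBV^\dagger)=1-\pe .
\end{equation}

Apply Lemma~\ref{lem:typical} with $\gamma\coloneqq(\delta-\pe)/16$. Put
$Q\coloneqq\bigoplus_xQ_x$ and $W\coloneqq QVP$. The stack $W$ is a contraction,
and by~\eqref{eq:flat} its blocks $W_x=Q_xV_xP$ satisfy
\[
\norm{W_x}_\infty^2\leq\eps\coloneqq2^{-n+n\chi+2L\sqrt n/\gamma}.
\]
Since $V_xB=2^{-n/2}\sigma_x^{1/2}$, the two bounds in~\eqref{eq:tails} give
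\[
\norm{(V-W)B}_2\leq\norm{(I-Q)VB}_2+\norm{QV(I-P)B}_2\leq2\gamma .
\]
As $B$ is Hermitian, it follows that
\[
\norm{VBV^\dagger-WBW^\dagger}_2
\leq\norm{(V-W)BV^\dagger}_2+\norm{WB(V-W)^\dagger}_2\leq4\gamma .
\]
By~\eqref{eq:lipschitz} and~\eqref{eq:untruncated}, the maximum $\mu$ for this
stack satisfies
\[
\mu\geq F(WBW^\dagger)\geq1-\pe-8\gamma=(1-\delta)+\frac{\delta-\pe}{2}.
\]
Theorem~\ref{thm:eigenvalue} now yields
\begin{equation}\label{eq:final}
\abs{\cC}\leq\frac{2\delta}{\delta-\pe}\cdot2^{\,n\chi+32L\sqrt n/(\delta-\pe)} .
\end{equation}
Taking logarithms proves the theorem with
$K=32L/(\delta-\pe)+\log\bigl(2\delta/(\delta-\pe)\bigr)$.
\end{proof}

\section{Rederiving known rate bounds}\label{sec:known}

Theorem~\ref{thm:eigenvalue} contains both of the classical arguments from the
introduction, already at finite length. In each case below, $W^\dagger W=I$, and
the bound holds whenever its denominator is positive.

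\subsection{Elias--Bassalygo}

Fix an integer $w=\omega n$ between $0$ and $n$. Let $W_x$ be the diagonal
matrix, indexed by $z\in\bits^n$, with entry $\binom nw^{-1/2}$ when $d(x,z)=w$
and entry $0$ otherwise. Then $\eps=\binom nw^{-1}$. Test with the matrix $B$
whose only nonzero entry is a $1$ in position $(0^n,0^n)$. The numbers
$\norm{W_xBW_y^\dagger}_2^2$ form the distribution of two independent uniform
words of weight $w$, so $\mu\geq1-2\omega(1-\omega)$. This gives the
Elias--Bassalygo bound~\cite{Bas65}
\[
\abs{\cC}\leq\frac{\delta}{\delta-2\omega(1-\omega)}\cdot\frac{2^n}{\binom nw}.
\]

\subsection{The first MRRW bound}

Fix a nonempty set $\Omega\subseteq\bits^n$. Let $\lambda$ be the top adjacency
eigenvalue of the subgraph of the cube induced on $\Omega$, with real unit
eigenvector $f$, extended by zero. Let $W_x$ be the row vector
$2^{-n/2}\bigl((-1)^{x\cdot z}\bigr)_{z\in\Omega}$, so that
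$\eps=\abs{\Omega}/2^n$. Test with $B=\operatorname{diag}(f)$. Since
$a(x,y)=\frac12+\frac1{2n}\sum_i(-1)^{x_i+y_i}$, Parseval's identity gives
\[
\mu\geq\frac12+\frac1{2n}\sum_{i,z}f(z)f(z+e_i)=\frac12+\frac{\lambda}{2n},
\qquad\text{and so}\qquad
\abs{\cC}\leq\frac{2\delta n}{\lambda-(1-2\delta)n}\,\abs{\Omega}.
\]
This is the eigenvalue bound behind~\cite{FT05,NS09}, where $\Omega$ is taken to
be a Hamming ball to obtain the first MRRW bound.

\section{Extending to \texorpdfstring{$q$}{q}-ary codes}\label{sec:qary}

The proof uses the alphabet only to translate codes and to count words. Given
density matrices $(\sigma_s)_{s\in\mathbb{Z}_q}$ with average $\sbar$, define
\[
\chi\coloneqq S(\sbar)-\frac1q\sum_sS(\sigma_s),
\qquad
\pi(s,s')\coloneqq\frac1{q^2}\Tr\bigl(\sigma_s\sbar^{-1/2}\sigma_{s'}\sbar^{-1/2}\bigr),
\qquad
\pe\coloneqq\sum_{s\neq s'}\pi(s,s').
\]
Replace $\bits$ by $\mathbb{Z}_q$ throughout, and replace the number of words
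$2^n$ by $q^n$, including in the normalization of $V_x$. The same argument then
proves~\eqref{eq:final} for every $\cC\subseteq\mathbb{Z}_q^n$ of minimum
distance at least $\delta n$, provided $\pe<\delta\leq1$. This recovers the
$q$-ary criterion of~\cite[Section~7]{AG26}.

\begin{thebibliography}{MRRW77}

\bibitem[ABCR26]{ABCR26}
A.~Akhiiarov, P.~Boyvalenkov, D.~Cherkashin, and A.~Raigorodskii.
Quantum channel bounds for constant-composition codes.
arXiv:2611.10827, 2026.

\bibitem[AG26]{AG26}
O.~Alrabiah and V.~Guruswami.
Binary code rate bounds via classical--quantum channels.
arXiv:2608.09347, 2026.

\bibitem[Bar26]{Bar26}
A.~Barg.
Comments on the recent improvements of the MRRW bounds.
arXiv:2609.01860, 2026.

\bibitem[Bas65]{Bas65}
L.~A. Bassalygo.
New upper bounds for error-correcting codes.
\emph{Problems of Information Transmission}, 1(4), 1965.

\bibitem[BN06]{BN06}
A.~Barg and D.~Nogin.
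Spectral approach to linear programming bounds on codes.
\emph{Problems of Information Transmission}, 42, 2006.

\bibitem[FT05]{FT05}
J.~Friedman and J.-P. Tillich.
Generalized Alon--Boppana theorems and error-correcting codes.
\emph{SIAM Journal on Discrete Mathematics}, 19:700--718, 2005.

\bibitem[GJL26]{GJL26}
W.~Gay, F.~G. Jeronimo, and L.~Liu.
The honeycomb framework for code bounds.
arXiv:2608.20287, 2026.

\bibitem[KLS88]{KLS88}
T.~Kennedy, E.~H. Lieb, and B.~S. Shastry.
Existence of N\'eel order in some spin-$\frac12$ Heisenberg antiferromagnets.
\emph{Journal of Statistical Physics}, 53:1019--1030, 1988.

\bibitem[LS99]{LS99}
E.~H. Lieb and P.~Schupp.
Singlets and reflection symmetric spin systems.
arXiv:math-ph/9910037, 1999.

\bibitem[MRRW77]{MRRW77}
R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch.
New upper bounds on the rate of a code via the Delsarte--MacWilliams
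inequalities.
\emph{IEEE Transactions on Information Theory}, 23:157--166, 1977.

\bibitem[NS09]{NS09}
M.~Navon and A.~Samorodnitsky.
Linear programming bounds for codes via a covering argument.
\emph{Discrete \& Computational Geometry}, 41:199--207, 2009.

\bibitem[ON99]{ON99}
T.~Ogawa and H.~Nagaoka.
Strong converse to the quantum channel coding theorem.
\emph{IEEE Transactions on Information Theory}, 45:2486--2489, 1999.

\bibitem[Ope26]{Ope26}
OpenAI.
Improved bounds for binary and spherical codes.
Chapter~2 of \emph{Ten Advances in Mathematics and Theoretical Computer
Science}, 2026.

\bibitem[Sal26a]{Sal26a}
A.~Salmon.
The half-rate linear programming bound for binary codes is $\frac12-\frac1\pi$.
arXiv:2609.03736, 2026.

\bibitem[Sal26b]{Sal26b}
A.~Salmon.
The rate of the Delsarte bound for binary codes and spheres.
arXiv:2610.21263, 2026.

\bibitem[Win99]{Win99}
A.~Winter.
Coding theorem and strong converse for quantum channels.
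\emph{IEEE Transactions on Information Theory}, 45:2481--2485, 1999.

\bibitem[WY63]{WY63}
E.~P. Wigner and M.~M. Yanase.
Information contents of distributions.
\emph{Proceedings of the National Academy of Sciences}, 49:910--918, 1963.

\end{thebibliography}

\appendix

\section{Proofs for the preliminaries}\label{app:proofs}

\subsection{Lemma~\ref{lem:trace}: Trace inequality}\label{app:trace}

\begin{proof}
For a coordinate $i$ and a symbol $s$, define the Hermitian matrix
\[
U^{i,s}\coloneqq\sum_{x\,:\,x_i=s}T^{1/2}U_x^\dagger U_xT^{1/2},
\]
and define $W^{i,s}$ likewise. We have
$\norm{U_xTW_y^\dagger}_2^2=\Tr(TU_x^\dagger U_xTW_y^\dagger W_y)$, and
$n\,a(x,y)$ counts the pairs $(i,s)$ with $x_i=y_i=s$. Hence
$F(UTW^\dagger)=\frac1n\sum_{i,s}\Tr(U^{i,s}W^{i,s})$. The same identity holds
for the pairs $(W,W)$ and $(U,U)$, so
\[
F(WTW^\dagger)+F(UTU^\dagger)-2F(UTW^\dagger)
=\frac1n\sum_{i,s}\norm{U^{i,s}-W^{i,s}}_2^2\geq0.\qedhere
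\]
\end{proof}

\subsection{Lemma~\ref{lem:typical}: Typical projections}\label{app:typical}

\begin{proof}
Let $\xi=-\log\nu$, where $\nu$ is an eigenvalue of $\sbar$ drawn with
probability $\nu$, counting multiplicities. Let $\zeta$ be drawn in the same way
from $\sigma_s$, for a uniformly random symbol $s$. These variables take finitely
many values, and their means are $S(\sbar)$ and $S(\sbar)-\chi$. Choose $L>0$
with $L^2$ at least both variances, and put $\Delta\coloneqq L\sqrt n/\gamma$.

Let $P$ be the spectral projection of $\tau$ onto the eigenvalues at least
$2^{-nS(\sbar)-\Delta}$. Let $Q_x$ be the spectral projection of $\sigma_x$ onto
the eigenvalues at most $2^{-n(S(\sbar)-\chi)+\Delta}$. Multiplying the resulting
bounds on $\norm{Q_x\sigma_x^{1/2}}_\infty^2$ and $\norm{\tau^{-1/2}P}_\infty^2$
gives~\eqref{eq:flat}.

The eigenvalues of a tensor product are the products of the eigenvalues of its
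factors. Thus, for independent copies $\xi_i$ and $\zeta_i$,
\begin{align*}
\norm{(I-P)\tau^{1/2}}_2^2
&=\Pr\bigl[\xi_1+\cdots+\xi_n>nS(\sbar)+\Delta\bigr],\\
2^{-n}\sum_x\norm{(I-Q_x)\sigma_x^{1/2}}_2^2
&=\Pr\bigl[\zeta_1+\cdots+\zeta_n<n(S(\sbar)-\chi)-\Delta\bigr].
\end{align*}
By Chebyshev's inequality, each probability is at most $nL^2/\Delta^2=\gamma^2$.
This is~\eqref{eq:tails}.
\end{proof}

\end{document}
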